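\documentclass[a4paper]{article}
\usepackage{amssymb}
\usepackage{natbib}

\def\rank{{\rm rank\,}}
\newcommand{\R}{\mathbb{R}}

\title{\large{\bf A Dziobek configuration cannot become flat}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

{\bf Abstract.} \citet{AF} proved that the dimension of 5-body central configurations cannot drop in a limit. We give a short, self-contained proof which does not classify the shapes of the configurations. Its main step holds for any number of bodies and shows that flat Dziobek configurations do not exist, a question that these authors left open for $n\geq 6$.

\bigskip

\centerline{\bf 1. Introduction}

\bigskip

This article gives a new proof of the two theorems below. A configuration consists of $n\geq 2$ distinct points $q_1,\dots,q_n$ of $\R^p$, carrying positive masses $m_1,\dots,m_n$. Its dimension is that of its affine hull. In a convergent sequence both the positions and the masses converge, and the limit also has distinct points and positive masses.

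{\bf 1.1. Theorem (\citealt{AF}).} If a sequence of 5-body central configurations of dimension $d$ converges to a central configuration, then the limit has dimension $d$.

The same statement fails for 946 bodies (\citealt{moeckel}, \citealt{moeckelsimo}). We write
$$r_{ij}=\|q_i-q_j\|,\quad S_{ij}=r_{ij}^{-3},\quad M=\sum_i m_i,\quad q_G=\frac{1}{M}\sum_i m_iq_i.$$
A configuration is {\it central} when there is a multiplier $\lambda\in\R$ such that
$$\sum_{j\neq i}m_jS_{ij}(q_i-q_j)=\lambda(q_i-q_G),\qquad i=1,\dots,n.\eqno(1.1)$$
The central configurations with $\lambda=M$ are the critical points of the amended force function $F=\sum_{i<j}m_im_j(r_{ij}^{-1}+r_{ij}^2/2)$.

{\bf 1.2. Theorem (\citealt{AF}).} Let five bodies $q_i=(x_i,y_i,0)\in\R^3$ form a critical point of $F$. The vertical vector with components $(0,0,\zeta_i)$, $i=1,\dots,5$, belongs to the kernel of the Hessian of $F$ exactly when $(\zeta_1,\dots,\zeta_5)$ lies in the span of $(1,\dots,1)$, $(x_1,\dots,x_5)$ and $(y_1,\dots,y_5)$.

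Both theorems reduce to a computation of the rank of the shifted Wintner-Conley matrix, whose definition is recalled in \S 2. The only difficult case is rank one. We settle it for every $n$.

{\bf 1.3. Theorem.} An $n$-body central configuration whose shifted Wintner-Conley matrix has rank one is of dimension $n-2$.

The reason is the following fact of Euclidean geometry, in which the masses do not appear.

{\bf 1.4. Proposition.} Let $q_1,\dots,q_n$ be distinct points and let $\delta_1\leq\cdots\leq\delta_n$ be real numbers such that $r_{ij}^{-3}=1-\delta_i\delta_j$ for all $i\neq j$. Then $q_1,\dots,q_{n-1}$ are affinely independent.

Sections 2 and 3 collect known facts, with their proofs. The new argument is in \S 4, and we conclude in \S 5. No cited result is used without proof.

\bigskip

\centerline{\bf 2. The shifted Wintner-Conley matrix}

\bigskip

Since $M(q_i-q_G)=\sum_j m_j(q_i-q_j)$, equation $(1.1)$ may be written
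$$\sum_{j\neq i}m_im_j\Bigl(S_{ij}-\frac{\lambda}{M}\Bigr)(q_i-q_j)=0,\qquad i=1,\dots,n.\eqno(2.1)$$
Take the inner product with $q_i$ and sum over $i$. We get
$$\frac{\lambda}{M}=\frac{\sum_{i<j}m_im_jr_{ij}^{-1}}{\sum_{i<j}m_im_jr_{ij}^{2}}>0.$$

{\bf 2.1. Definition.} The {\it shifted Wintner-Conley matrix} of a central configuration is, in its symmetric form, the $n\times n$ matrix $B$ given by
$$(B\zeta)_i=\sum_{j\neq i}m_im_j\Bigl(S_{ij}-\frac{\lambda}{M}\Bigr)(\zeta_i-\zeta_j),\qquad\zeta\in\R^n.$$

This is the matrix $\check Z$ of \citet{AF} multiplied by the diagonal matrix of the masses, so the two have the same rank.

{\bf 2.2. Properties.} By the formula for $\lambda/M$, the matrix $B$ depends continuously on the positions and the masses. A dilation of ratio $\rho>0$ multiplies $\lambda$ and $B$ by $\rho^{-3}$. When computing $\rank B$ we may thus assume that $\lambda=M$.

Let $E\subset\R^n$ be spanned by $(1,\dots,1)$ and by the $p$ lists of coordinates of the bodies. If the configuration has dimension $d$, then $\dim E=d+1$. Equation $(2.1)$ gives $E\subset\ker B$. Hence
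$$d+\rank B\leq n-1,\quad\hbox{with equality if and only if }\ker B=E.\eqno(2.2)$$

If $B=0$, all the $r_{ij}$ are equal. The configuration is a regular simplex, $d=n-1$, and $(2.2)$ is an equality.

\bigskip

\centerline{\bf 3. Context of Theorem 1.3}

\bigskip

Equality in $(2.2)$ is also known for the collinear configurations.

{\bf 3.1. Proposition (Conley, see \citealt{pacella}).} A central configuration of dimension one satisfies $\ker B=E$.

{\bf Proof.} Number the bodies so that their abscissas on the line are $x_1<\cdots<x_n$, and let $\zeta\in\ker B$. Choose $i$ so that the slope $c=(\zeta_{i+1}-\zeta_i)/(x_{i+1}-x_i)$ is minimal. Then $\eta=\zeta-cx$ is in $\ker B$ and satisfies $\eta_1\leq\cdots\leq\eta_n$ and $\eta_i=\eta_{i+1}$. Thus
$$0=\frac{(B\eta)_i}{m_i}-\frac{(B\eta)_{i+1}}{m_{i+1}}=\sum_{k\neq i,i+1}m_k(S_{ik}-S_{i+1,k})(\eta_i-\eta_k).$$
The factor $S_{ik}-S_{i+1,k}$ is positive for $k<i$ and negative for $k>i+1$. Every term is therefore nonnegative, and must vanish. So $\eta$ is constant and $\zeta\in E$. QED

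In rank one we have Dziobek's relations.

{\bf 3.2. Proposition (\citealt{dziobek}, \citealt{albouy}).} If a central configuration satisfies $\lambda=M$ and $\rank B=1$, there are real numbers $\delta_1,\dots,\delta_n$ such that $S_{ij}=1-\delta_i\delta_j$ for all $i\neq j$.

{\bf Proof.} By symmetry, $B_{ij}=\sigma\Delta_i\Delta_j$, with $\sigma=\pm1$ and $\Delta\in\R^n$ nonzero. Set $\delta_i=\Delta_i/m_i$. The nondiagonal entries give $1-S_{ij}=\sigma\delta_i\delta_j$, and it remains to find $\sigma$. From $E\subset\ker B$ we get $\sum\Delta_i=0$ and $\sum\Delta_iq_i=0$. Expanding $r_{ij}^2=\|q_i\|^2+\|q_j\|^2-2\langle q_i,q_j\rangle$, we deduce $\sum_{i,j}\Delta_i\Delta_j(r_{ij}^2-1)=0$, that is,
$$\sum_{i\neq j}\Delta_i\Delta_j(r_{ij}^2-1)=\sum_i\Delta_i^2>0.$$
Now $r_{ij}^2-1$ has the sign of $1-S_{ij}$, which is the sign of $\sigma\Delta_i\Delta_j$. Each nonzero term on the left has the sign of $\sigma$, so $\sigma=1$. QED

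{\bf 3.3. Previous works.} A central configuration of dimension $n-2$ is called a {\it Dziobek configuration}. \citet{AF} call {\it flat Dziobek configuration} a central configuration with $\rank B=1$ and $d\leq n-3$. They exclude these for $n=5$, thereby answering Question 17 of \citet{ACS}. They tabulate the possible signs of the $\Delta_i$'s for each type of planar 5-point configuration, and eliminate the entries by means of four geometric propositions. A vanishing $\Delta_i$ requires a separate argument. We take from their article the reduction to rank one and the use of the semicontinuity of the rank.

\citet{AS} obtain Theorem 1.2 in another way, from identities going back to Williams and from inequalities established separately for a triangular, a quadrilateral and a pentagonal convex hull. The last case relies on \citet{CH}. They also show that the two nonzero eigenvalues of $B$ are positive. This sign is not needed for Theorems 1.1 and 1.2, and we do not recover it. For $n$ bodies in the plane, \citet{dias} obtains $\ker B=E$ from a theorem of Connelly, assuming strict convexity and a sign condition on the $S_{ij}-\lambda/M$.

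The bodies are already compared according to their $\delta_i$'s in \citet{AFS} and in Proposition 5.3 of \citet{AF}. The integral formula $(4.2)$ below is classical, and so is the argument on vectors making obtuse angles which ends the proof of Proposition 1.4 (see \citealt{humphreys}, \S 2.6). What appears to be new is Proposition 4.1, which connects this argument with Dziobek's relations.

\bigskip

\centerline{\bf 4. Proof of Theorem 1.3}

\bigskip

{\bf Idea of the proof.} We join the bodies by a broken line, in the order of increasing $\delta_i$. Any two of its $n-1$ edge vectors make a right or obtuse angle, and consecutive ones make an obtuse angle. Such vectors need at least $n-2$ dimensions.

{\bf 4.1. Proposition.} Under the hypotheses of Proposition 1.4, the vectors $v_i=q_{i+1}-q_i$, $i=1,\dots,n-1$, satisfy $\langle v_i,v_j\rangle\leq0$ for $i<j$. The inequality is strict if $j=i+1$.

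{\bf Proof.} For $k\neq l$ we have $\delta_k\delta_l<1$ and $r_{kl}^2=f(\delta_k\delta_l)$, where $f(t)=(1-t)^{-2/3}$ is positive and increasing for $t<1$. We use the identity
$$-2\langle v_i,v_j\rangle=r_{ij}^2+r_{i+1,j+1}^2-r_{i,j+1}^2-r_{i+1,j}^2.\eqno(4.1)$$

{\bf First case: $j=i+1$.} Call $a\leq b\leq c$ the numbers $\delta_i,\delta_{i+1},\delta_{i+2}$. The right-hand side of $(4.1)$ is $f(ab)+f(bc)-f(ac)$. If $c\geq0$, then $ac\leq bc$. If $c<0$, then $a<0$ and $ac\leq ab$. So $f(ac)$ does not exceed the larger of $f(ab)$ and $f(bc)$, and the right-hand side is positive.

{\bf Second case: $j>i+1$.} Call $a\leq a'\leq b\leq b'$ the numbers $\delta_i,\delta_{i+1},\delta_j,\delta_{j+1}$. Their product $P$ satisfies $P<1$. Indeed, if $P>0$, an even number of them are negative, so that $aa'$ and $bb'$ are both positive, and each is less than 1.

We have to show that $f(ab)+f(a'b')-f(ab')-f(a'b)\geq0$. The substitution $u-1=(1-t)s$ gives, for $t<1$,
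$$f(t)=\frac{1}{C}\int_1^\infty\frac{(u-1)^{-2/3}}{u-t}\,{\rm d}u,\qquad C=\int_0^\infty\frac{s^{-2/3}}{1+s}\,{\rm d}s>0.\eqno(4.2)$$
It is thus enough to prove the same inequality with $1/(u-t)$ in place of $f(t)$, for each $u\geq1$. Set $T=ab+a'b'$ and $T'=ab'+a'b$. Then
$$\frac{1}{u-ab}+\frac{1}{u-a'b'}-\frac{1}{u-ab'}-\frac{1}{u-a'b}=\frac{2u-T}{u^2-Tu+P}-\frac{2u-T'}{u^2-T'u+P}$$
$$=\frac{(T-T')(u^2-P)}{(u-ab)(u-a'b')(u-ab')(u-a'b)}.$$
Here $T-T'=(a'-a)(b'-b)\geq0$, and the five other factors are positive. QED

{\bf Proof of Proposition 1.4.} Suppose that $v_1,\dots,v_{n-2}$ are linearly dependent, say $c_1v_1+\cdots+c_kv_k=0$ with $k\leq n-2$ and $c_k\neq0$. Set $w=|c_1|v_1+\cdots+|c_k|v_k$. By Proposition 4.1, replacing the $c_i$'s by their absolute values does not increase the cross terms of the squared norm:
$$\|w\|^2\leq\|c_1v_1+\cdots+c_kv_k\|^2=0.$$
So $w=0$. But the same proposition gives $\langle w,v_{k+1}\rangle\leq|c_k|\langle v_k,v_{k+1}\rangle<0$, a contradiction. QED

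{\bf End of the proof of Theorem 1.3.} Rescale so that $\lambda=M$, take the $\delta_i$'s of Proposition 3.2, and renumber the bodies so that $\delta_1\leq\cdots\leq\delta_n$. Proposition 1.4 gives $d\geq n-2$, while $(2.2)$ gives $d\leq n-2$. QED

\bigskip

\centerline{\bf 5. Proofs of Theorems 1.2 and 1.1}

\bigskip

{\bf 5.1. Proposition.} Every 5-body central configuration of dimension $d$ satisfies $d+\rank B=4$, or equivalently $\ker B=E$.

{\bf Proof.} This holds by 2.2 if $\rank B=0$, by Theorem 1.3 if $\rank B=1$, and by Proposition 3.1 if $d=1$. Otherwise $d\geq2$ and $\rank B\geq2$, and $(2.2)$ can only be an equality. QED

{\bf Proof of Theorem 1.2.} The gradient of $F$ with respect to $q_i$ is
$$-\sum_{j\neq i}m_im_j(S_{ij}-1)(q_i-q_j),$$
so the configuration is central with $\lambda=M$. Move each body to $(x_i,y_i,t\zeta_i)$. The $S_{ij}$ change by $O(t^2)$, and the derivative of this gradient at $t=0$ is $(0,0,-(B\zeta)_i)$. The vertical vector is therefore in the kernel of the Hessian if and only if $B\zeta=0$. By Proposition 5.1, this means $\zeta\in E$. QED

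{\bf Proof of Theorem 1.1.} Let $d^\infty$ and $B^\infty$ be the dimension and the matrix of the limit. The matrices $B$ of the sequence have rank $4-d$ and converge to $B^\infty$. The rank of a matrix is lower semicontinuous. Applying this to $B$ and to the matrix with columns $q_i-q_1$, we get $\rank B^\infty\leq4-d$ and $d^\infty\leq d$. By Proposition 5.1,
$$d\geq d^\infty=4-\rank B^\infty\geq d.$$
Hence $d^\infty=d$. QED

{\bf Remark.} For any $n$, a limit of Dziobek configurations is a Dziobek configuration. Indeed, $(2.2)$ and semicontinuity give $\rank B^\infty\leq1$ and $d^\infty\leq n-2$. The second inequality excludes $B^\infty=0$, and Theorem 1.3 applies.

\end{document}
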